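\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Real}{Re}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
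\title[CD Kernels and Zeros in Several Variables]{CD Kernels and Zeros of Orthogonal Polynomials in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CD kernel, orthogonal polynomials in several variables, common zeros, weak convergence}
\subjclass[2020]{Primary: 42C05; Secondary: 32A60, 32U15}

\begin{abstract}
On the real line, the zeros of orthogonal polynomials and the measures $\frac{1}{n+1}K_n(x,x)\,d\mu$ have the same weak limits. We determine what is true for an arbitrary compactly supported measure in $d$ variables, the zeros being the common zeros of $d$ random orthogonal polynomials of degree $n$. If $\nu$ is a limit density of zeros and $\eta$ is the corresponding limit of the normalized CD measures, then $\nu\geq\eta/d!$. For $d\geq2$ there is no further relation: one measure on the cube realizes every pair allowed by this inequality and by complex conjugation. For every $L^p$ weight with $p>1$, both limits exist and are equal, while for an $L^1$ weight they can differ. No regularity or Bernstein--Markov condition is assumed.
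\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is about orthogonal polynomials in $d$ variables (see \cite{DX}). Throughout, $\mu$ is a finite positive measure of compact support in $\bbC^d$ which is \emph{nontrivial}, meaning that no nonzero polynomial vanishes on its support. The main case is $\supp\mu\subset\bbR^d$. Let $\calP_n\subset L^2(d\mu)$ be the complex polynomials of total degree at most $n$, and set
\begin{equation}\label{1.1}
N=N_n=\dim\calP_n=\binom{n+d}{d}\sim\frac{n^d}{d!}
\end{equation}
The orthogonal polynomials of degree $n$ form the space $\calV_n=\calP_n\ominus\calP_{n-1}$. If $p_1,\dots,p_N$ is an orthonormal basis of $\calP_n$, the diagonal CD kernel and the \emph{CD measure} are
\begin{equation}\label{1.2}
K_n(z)=\sum_{j=1}^N\abs{p_j(z)}^2\qquad\qquad d\eta_n=\frac1N\,K_n\,d\mu
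\end{equation}

When $d\geq2$, the whole space $\calV_n$ need not have any common zero. To get a finite set of zeros one takes $d$ of its members, and to avoid preferring a basis one takes them at random. A Gaussian element of a finite-dimensional Hilbert space is $\sum\xi_je_j$, with $\{e_j\}$ an orthonormal basis and $\xi_j$ independent standard complex Gaussians. We call $f=(f_1,\dots,f_d)$ a \emph{full system} if the $f_i$ are independent Gaussian elements of $\calP_n$. When $\supp\mu\subset\bbR^d$, we call it an \emph{orthogonal system} if they are independent Gaussian elements of $\calV_n$. In either case the zero counting measure is
\begin{equation}\label{1.3}
\zeta_n=\frac{1}{n^d}\sum_{z\in\bbC^d,\ f(z)=0}\delta_z
\end{equation}
with multiplicities. By B\'ezout's theorem its mass is at most $1$. For $d=1$, an orthogonal system is a multiple of the $n$th orthogonal polynomial, and $\zeta_n$ is the usual, nonrandom, zero counting measure.

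We write $\nu_n$ for the expectation of $\zeta_n$ for a full system. Weak convergence will mean convergence against $C_c(\bbC^d)$, so mass may be lost at infinity. We show in Section~\ref{s2} that, for both kinds of system,
\begin{equation}\label{1.4}
\zeta_n-\nu_n\overset{w}{\longrightarrow}0\qquad\text{almost surely}
\end{equation}
Thus each statement below on limits of $\nu_n$ is an almost sure statement about zeros of either kind. A weak limit $(\eta,\nu)$ of $(\eta_n,\nu_n)$ along a subsequence will be called a \emph{limit pair} of $\mu$.

Two known theorems frame our question.

\begin{theorem}[Simon \cite{Sim}]\label{T1.1}
If $d=1$ and $\supp\mu\subset\bbR$, the zero counting measures and the CD measures converge along the same subsequences, and to the same limits.
\end{theorem}

\begin{theorem}[Bloom--Shiffman \cite{BS}, Berman--Boucksom--Witt Nystr\"om \cite{BBW}]\label{T1.2}
Suppose $E=\supp\mu$ has a continuous pluricomplex Green function, and $\mu$ is Bernstein--Markov, that is, $(\max_EK_n)^{1/n}\to1$. Then $\nu_n$ and $\eta_n$ both converge to the equilibrium measure of $E$.
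\end{theorem}

\begin{remark}
The statement on $\nu_n$ is from \cite{BS}, and the one on $\eta_n$ is from \cite{BBW}. For later work on zeros under Bernstein--Markov hypotheses, see \cite{Shi,BDL} and their references. Theorem~\ref{T1.1} has been extended to multiple orthogonal polynomials in \cite{SV}.
\end{remark}

Theorem~\ref{T1.1} is useful because it assumes nothing about the measure. In Theorem~\ref{T1.2}, the limits agree because each is computed separately, under a strong hypothesis. We ask how zeros and CD kernels are related in $d$ variables when there is no hypothesis. The next two theorems give the complete answer.

\begin{theorem}\label{T1.3}
For every $d$, every $\mu$, and every limit pair of $\mu$,
\begin{equation}\label{1.5}
\nu\geq\frac{1}{d!}\,\eta
\end{equation}
\end{theorem}

Let $I=[-1,1]^d$. Let $\calA$ be the set of pairs $(\eta,\nu)$ obeying \eqref{1.5}, with $\eta$ a probability measure on $I$ and $\nu$ a measure on $\bbC^d$ of mass at most $1$ that is invariant under $z\mapsto\bar z$.

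\begin{theorem}\label{T1.4}
Let $d\geq2$. Every limit pair of a measure on $I$ lies in $\calA$. There is a pure point measure with support $I$ whose set of limit pairs is all of $\calA$.
\end{theorem}

\begin{remarks}
1. For $d=1$, \eqref{1.5} forces $\nu=\eta$, since $\eta$ has mass $1$. By \eqref{1.4}, Theorem~\ref{T1.3} therefore contains Theorem~\ref{T1.1}.

\smallskip
2. In view of \eqref{1.1}, the two theorems say that about $N$ of the $n^d$ zeros must follow the CD measure, and that the rest are free. They may gather at a real point far from $\supp\mu$, or escape to infinity. On the line, every limit density of zeros lives on $\supp\mu$.

\smallskip
3. Theorem~\ref{T4.1} is a form of \eqref{1.5} for finite $n$, with an error term independent of $\mu$.

\smallskip
4. A measure with an analogous universal property for zeros of orthogonal polynomials on the unit circle was found by Simon--Totik \cite{SiT}.
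\end{remarks}

For absolutely continuous measures, the conclusion of Theorem~\ref{T1.1} is restored by a little integrability, with no condition on the support and no lower bound on the weight. Put $\phi(z)=\log(1+\abs z^2)$, and let $\calL$ be the plurisubharmonic (psh) functions on $\bbC^d$ with $v-\phi$ bounded above. Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\MA(v)=(dd^cv)^d$, so that $\MA(\phi)$ has mass $1$. Define
\begin{equation}\label{1.6}
V_\mu=\sup\{v\in\calL\mid v\leq0\ \ \mu\text{-a.e.}\}
\end{equation}
This envelope is due to Guedj--Lu--Zeriahi \cite{GLZ}. It is the analog of the minimal carrier Green function of Stahl--Totik \cite{StT}.

\begin{theorem}\label{T1.5}
Let $d\mu=w\,d\lambda$, where $\lambda$ is Lebesgue measure on $\bbR^d$ or on $\bbC^d$, and $w\in L^p$ for some $p>1$. Then $\nu_n$ and $\eta_n$ both converge weakly to the probability measure $\MA(V_\mu)$.
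\end{theorem}

\begin{theorem}\label{T1.6}
Let $d\geq2$ and $\veps>0$. There are a compactly supported weight $w\in L^1(\bbR^d)$, a limit pair of $w\,dx$, and an open set $U\subset\bbC^d$ with
\[
\eta(U)>0\qquad\qquad\nu(U)\leq\frac{1+\veps}{d!}\,\eta(U)
\]
\end{theorem}

\begin{remark}
The work closest to Theorem~\ref{T1.5} is that of Finski \cite{Fin1}. He shows, for bounded weights, that the envelope \eqref{1.6} governs the asymptotics of the $L^2$ norms on $\calP_n$. Proposition~\ref{P6.3} is a result of that type, and we claim no novelty for it when $w$ is bounded. The step from there to the common zeros is Theorem~\ref{T6.2}.
\end{remark}

The proof of Theorem~\ref{T1.1} in \cite{Sim} treats the zeros as eigenvalues of a truncated multiplication operator. Our argument for Theorem~\ref{T1.3} is instead a dimension count. A variant of Simon's finite rank estimate gives a space of polynomials concentrated in an open set $U$, of dimension about $\int_UK_n\,d\mu$. A maximum principle shows that no nonzero member of this space vanishes at all the zeros of $f$ in $U$. One may view the result as a local, metric form of the classical fact that the degree of a nondegenerate irreducible projective variety exceeds its codimension.

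Section~\ref{s2} proves \eqref{1.4}, and Section~\ref{s3} contains the finite rank estimate. Theorems~\ref{T1.3}, \ref{T1.4}, \ref{T1.5}, and \ref{T1.6} are proven in Sections~\ref{s4}, \ref{s5}, \ref{s6}, and \ref{s7}, respectively. We always take $n\geq2$. Inner products are linear in the second factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Common Zeros}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we reduce the study of both kinds of system to that of $\nu_n$. Almost surely, a full system has exactly $n^d$ zeros in $\bbC^d$, all simple. By \cite[Prop.~2.1]{BS},
\begin{equation}\label{2.1}
\nu_n=\MA(u_n)\qquad\qquad u_n=\frac1n\log K_n
\end{equation}

\begin{lemma}\label{L2.1}
Let $\supp\mu\subset[-R,R]^d$ and $H_n=K_n-K_{n-1}$. For each $i$,
\begin{equation}\label{2.2}
\abs{\Ima z_i}^2K_{n-1}(z)\leq R^2H_n(z)
\end{equation}
\end{lemma}

\begin{proof}
Let $k\in\calP_{n-1}$ and $v\in\calV_n$ represent evaluation at $z$ on these two spaces, so $\|k\|^2=K_{n-1}(z)$ and $\|v\|^2=H_n(z)$. The polynomial $(x_i-z_i)k(x)$ lies in $\calP_n$ and vanishes at $z$. Hence
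\[
0=\jap{k+v,(x_i-z_i)k}=\jap{k,x_ik}-z_i\|k\|^2+\jap{v,x_ik}
\]
Taking imaginary parts gives $\abs{\Ima z_i}\,\|k\|\leq R\|v\|$.
\end{proof}

In particular, the common zeros of all of $\calV_n$ form a complex algebraic set contained in $\bbR^d$, so they are finite in number. A Gaussian element of $\calV_n$ therefore almost surely does not vanish identically on a given variety of positive dimension. It follows that all the intersections in the next proof almost surely have the expected dimension.

\begin{proposition}\label{P2.2}
Let $\chi\in C_c^\infty(\bbC^d)$. For both kinds of system,
\begin{equation}\label{2.3}
\bbE\,\biggl|\int\chi\,d\zeta_n-\int\chi\,d\nu_n\biggr|^2\leq\frac{C}{n^2}
\end{equation}
Consequently, \eqref{1.4} holds.
\end{proposition}

\begin{remark}
For full systems, this kind of variance bound goes back to Shiffman \cite{Shi}.
\end{remark}

\begin{proof}
Let $f$ be the given system and $g$ an independent full system. Put $H(z)=\bbE\abs{f_1(z)}^2$, which is $K_n$ or $H_n$. We pass from $f$ to $g$ one polynomial at a time. At the step where $f_k$ is replaced by $g_k$, the other $d-1$ polynomials cut out a curve $\Gamma$, counted with multiplicity ($\Gamma=\bbC$ if $d=1$). It has degree at most $n^{d-1}$ and is independent of $f_k,g_k$. By the Poincar\'e--Lelong formula, the sums of $\chi$ over the zeros before and after this step differ by
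\begin{equation}\label{2.4}
\int_\Gamma\biggl(\log\frac{\abs{f_k}^2}{H}-\log\frac{\abs{g_k}^2}{K_n}-\log\frac{K_n}{H}\biggr)\,dd^c\chi
\end{equation}
On $\Gamma$, we have $\abs{dd^c\chi}\leq C\,1_{\supp\chi}\sum_idd^c\abs{z_i}^2$. The coordinate $z_i$ pushes the measure $dd^c\abs{z_i}^2$ on $\Gamma$ forward to at most $n^{d-1}$ times area measure.

At each point where $H>0$, each of the first two logarithms in \eqref{2.4} is distributed as $\log\abs\xi^2$, with $\xi$ a standard Gaussian. By Minkowski's inequality, these terms are $O(n^{d-1})$ in mean square norm. The third logarithm vanishes for a full system. For an orthogonal system, \eqref{2.2} puts it between $0$ and $\log(1+R^2\abs{\Ima z_i}^{-2})$ for every $i$. This bound is locally integrable in $z_i$, so the third term is $O(n^{d-1})$ too.

Sum over $k$, divide by $n^d$, and average over $g$ to get \eqref{2.3}. As $\sum n^{-2}<\infty$, a countable dense family of $\chi$'s gives \eqref{1.4}.
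\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gram Determinants}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We next estimate how the Gram determinant responds to an exponentially large change of weight. Fix $n$. Let $m$ be any measure on $\bbC^d$, of compact support or not, for which $\calP_n$ embeds in $L^2(dm)$. Let $K^m$ be its diagonal CD kernel in degree $n$. Let $s_1,\dots,s_N$ be the monomials, scaled so that $\sum\abs{s_j}^2=e^{n\phi}$, and define
\begin{equation}\label{3.1}
D_n(m)=-\frac{1}{nN}\log\det\biggl(\int\bar s_js_k\,dm\biggr)
\end{equation}
In this section $\chi\in C_c^\infty(\bbC^d)$ is real, $C$ depends only on $\chi$ and $d$, and
\[
dm_t=e^{-nt\chi}\,dm\qquad(t\in\bbR)
\]

\begin{proposition}\label{P3.1}
For all $m$ and $t$,
\begin{equation}\label{3.2}
D_n(m_t)-D_n(m)\geq\frac tN\int\chi K^m\,dm-Ct^2
\end{equation}
\end{proposition}

\begin{remark}
As in \cite[Prop.~2.1]{Sim}, the point is that multiplication by a coordinate raises the degree by only one. Off-diagonal bounds related to \eqref{3.3} appear in Berman--Ortega-Cerd\`a \cite{BO} and Finski \cite{Fin2}. For exponential moment bounds in one variable, see Breuer--Duits \cite{BD}.
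\end{remark}

\begin{proof}
Let $Q$ be the projection onto $\calP_n$ in $L^2(dm)$, with kernel $K(z,z')$. Let $(Z_0,\dots,Z_d)=(1,z)/\sqrt{1+\abs z^2}$. The positive operator $X=\sum_aZ_aQ\bar Z_a$ has trace $N$. Its range lies in $(1+\abs z^2)^{-1/2}\calP_{n+1}$, so $\tr X^2\geq N^2/N_{n+1}$. Writing $\tr Q^2-\tr X^2$ in terms of kernels,
\begin{equation}\label{3.3}
\iint\bigl(1-\abs{\jap{Z(z),Z(z')}}^2\bigr)\abs{K(z,z')}^2\,dm\,dm\leq N-\frac{N^2}{N_{n+1}}\leq\frac{dN}{n}
\end{equation}
The first factor in the integrand is the squared chordal distance on $\bbP^d$, and $\chi$ is Lipschitz for that distance.

Let $F(t)=D_n(m_t)$, and let $Q_t$, $K_t$ be the projection and kernel for $m_t$. Differentiating the determinant gives $F'(t)=N^{-1}\tr(Q_t\chi)$ and
\begin{align*}
-F''(t)&=\frac nN\bigl[\tr(Q_t\chi^2)-\tr(Q_t\chi Q_t\chi)\bigr]\\
&=\frac{n}{2N}\iint(\chi(z)-\chi(z'))^2\abs{K_t(z,z')}^2\,dm_t\,dm_t
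\end{align*}
By \eqref{3.3} for $m_t$, this is at most $C$. Taylor's formula gives \eqref{3.2}.
\end{proof}

We will need to control polynomials away from $\supp\mu$. To do so we add to $\mu$ a measure which the CD measure hardly notices.

\begin{proposition}\label{P3.2}
Let $\sigma$ be any probability measure on $\bbC^d$, and let
\begin{equation}\label{3.4}
dm=d\mu+K_n^{-1}\,d\sigma
\end{equation}
Then $D_n(m)\geq D_n(\mu)-1/(nN)$, and for all $t$,
\begin{equation}\label{3.5}
D_n(m_t)-D_n(m)\geq t\int\chi\,d\eta_n-C\Bigl(t^2+\frac{\abs t}{N}\Bigr)
\end{equation}
\end{proposition}

\begin{proof}
In the basis $\{p_j\}$, the Gram matrix of $m$ is $1+S$ with $S\geq0$ and $\tr S=1$. So $\log\det(1+S)\leq1$, which is the first claim. Since $m\geq\mu$, we have $K^m\leq K_n$, and hence $K^m\,dm\leq K_n\,d\mu+d\sigma$. Both $K^m\,dm$ and $K_n\,d\mu$ have mass $N$, so they differ by at most $2$ in norm. Now apply \eqref{3.2}.
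\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Localization of Zeros}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{T1.3} will follow from a bound for finite $n$. A \emph{box} is a product of $2d$ bounded open intervals in $\bbC^d=\bbR^{2d}$.

\begin{theorem}\label{T4.1}
Let $U$ be a box and $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$. There is a $C$, depending only on $\chi$ and $d$, so that for every $\mu$ and $n$, with probability at least $1-Cn^{-2}$, a full system has at least
\begin{equation}\label{4.1}
\int\chi K_n\,d\mu-Cn^d\sqrt{\frac{\log n}{n}}
\end{equation}
zeros in $U$.
\end{theorem}

We need two lemmas. Write $\abs f^2=\sum\abs{f_i}^2$ and $\|f\|^2=\int\abs f^2\,d\mu$.

\begin{lemma}\label{L4.2}
Let $U$ be bounded and open. Suppose the polynomials $f_1,\dots,f_d$ have no common zero on $\partial U$ and only simple common zeros in $U$. Let $g$ be a polynomial vanishing at these zeros. If $\abs g\leq M\abs f$ on $\partial U$, then $\abs g\leq M\abs f$ on $U$.
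\end{lemma}

\begin{proof}
Fix $x\in U$ with $f(x)\neq0$. Applying a constant unitary matrix to $f$, we may assume that $x$ lies on $\Gamma=\{f_2=\dots=f_d=0\}$. On $\Gamma$ we have $\abs f=\abs{f_1}$. Near a common zero in $U$, the $f_i$ are local coordinates and $\Gamma$ is the $f_1$-axis, so the singularity of $g/f_1$ on $\Gamma$ is removable. Thus $g/f_1$ is holomorphic on $\Gamma$ near $\overline U$. Each irreducible component of $\Gamma$ has positive dimension, and so is not compact. By the maximum principle on analytic sets, $\abs{g/f_1}(x)\leq M$.
\end{proof}

\begin{lemma}\label{L4.3}
There are $A$ and $C$, depending only on $d$, so that for every box $U$, with probability at least $1-Cn^{-2}$, a full system obeys
\begin{equation}\label{4.2}
\|f\|\leq n^A\qquad\text{and}\qquad\abs f\geq n^{-A}K_n^{1/2}\ \text{ on }\partial U
\end{equation}
\end{lemma}

\begin{proof}
Since $\bbE\|f\|^2=dN$, we have $\|f\|\leq nN$ outside an event of probability at most $d/n^2$. Let $h=\abs f/K_n^{1/2}$. Let $\Pi_z$ be the rank one projection in $\calP_n$ onto the vector representing evaluation at $z$. Then $h(z)^2=\sum_i\|\Pi_zf_i\|^2$, so
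\begin{equation}\label{4.3}
\abs{h(z)-h(z')}\leq\|f\|\,\|\Pi_z-\Pi_{z'}\|
\end{equation}
The matrix entries of $\Pi_z$ are $\overline{p_j(z)}p_k(z)/K_n(z)$.

For an integer $M\geq1$, consider the $2N^2(2M+1)$ real polynomials
\[
\Real(\bar p_jp_k)-\tfrac lMK_n\qquad\quad\Ima(\bar p_jp_k)-\tfrac lMK_n\qquad\quad(\abs l\leq M)
\]
on $\bbR^{2d}$. They have degree at most $2n$. If all of them have the same signs at $z$ as at $z'$, then $\|\Pi_z-\Pi_{z'}\|\leq2N/M$.

By Warren's theorem \cite{War,PR}, $s\geq k$ real polynomials of degree at most $D$ on $\bbR^k$ realize at most $(CDs/k)^k$ sign patterns in $\{-,0,+\}^s$. Apply this on each face of $U$, with $k=2d-1$. We get a nonrandom set $Y\subset\partial U$ of at most $C(nN^2M)^{2d-1}$ points which realizes every sign pattern occurring on $\partial U$.

If $\|f\|\leq nN$ and $h\leq1/M$ somewhere on $\partial U$, then by \eqref{4.3}, $h\leq3nN^2/M$ somewhere on $Y$. For fixed $y$, $h(y)$ is the norm of a standard Gaussian vector in $\bbC^d$, so $h(y)\leq r$ has probability at most $r^{2d}$. The event in question therefore has probability at most
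\[
C(nN^2M)^{2d-1}(nN^2/M)^{2d}=C(nN^2)^{4d-1}/M
\]
Take $M=n^A$ with $A$ a large integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
Choose $x_1,\dots,x_N\in\partial U$ to maximize the modulus of $\det(p_j(x_k)K_n(x_k)^{-1/2})$. The maximum is positive, since no nonzero polynomial vanishes on $\partial U$. Let $\sigma$ be the uniform probability measure on these points. By Cramer's rule and the Schwarz inequality,
\begin{equation}\label{4.4}
\max_{\partial U}\frac{\abs g^2}{K_n}\leq N^2\int\frac{\abs g^2}{K_n}\,d\sigma\qquad(g\in\calP_n)
\end{equation}

Define $m$ by \eqref{3.4}. Let $t>0$ be given by $nt^2=B\log n$, where $B=B(d)$ is so large that
\begin{equation}\label{4.5}
n^{-B}+N^2n^{4A-B}<1\qquad\text{for all }n\geq2
\end{equation}
Relative to the form $\int\abs g^2\,dm$ on $\calP_n$, the form $\int\abs g^2\,dm_t$ has eigenvalues $e^{-nt\lambda_j}$ with $0\leq\lambda_j\leq1$. The left side of \eqref{3.5} equals $\frac tN\sum\lambda_j$. Let $W$ be the span of the eigenvectors with $\lambda_j\geq t$. Then
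\begin{equation}\label{4.6}
\dim W\geq\sum_j\lambda_j-tN\geq\int\chi K_n\,d\mu-C(tN+1)
\end{equation}
Let $g\in W$ with $\int\abs g^2\,dm=1$. Since $\chi=0$ off $U$,
\begin{equation}\label{4.7}
\int_{\bbC^d\setminus U}\abs g^2\,dm\leq\int\abs g^2\,dm_t\leq e^{-nt^2}=n^{-B}
\end{equation}

Now let $f$ have simple zeros and obey \eqref{4.2}. By \eqref{4.4} and \eqref{4.7}, $\abs g^2\leq N^2n^{2A-B}\abs f^2$ on $\partial U$. Suppose $g$ vanishes at every zero of $f$ in $U$. Then Lemma~\ref{L4.2} gives the same bound on $U$. Since $m=\mu$ on $U$,
\[
\int_U\abs g^2\,dm\leq N^2n^{2A-B}\|f\|^2\leq N^2n^{4A-B}
\]
Together with \eqref{4.7} and \eqref{4.5}, this contradicts $\int\abs g^2\,dm=1$. So evaluation at the zeros in $U$ is injective on $W$, and there are at least $\dim W$ such zeros. Now use \eqref{4.6}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Take expectations in Theorem~\ref{T4.1} and pass to the limit using \eqref{1.1}. This gives $\nu(\overline U)\geq\frac{1}{d!}\int\chi\,d\eta$, so $\nu(\overline U)\geq\eta(U)/d!$ for every box. Translate the dyadic grid so that all its hyperplanes are null for $\eta+\nu$. Up to a null set, each open set is a countable disjoint union of open cubes of this grid. Hence \eqref{1.5} holds on open sets, and by regularity on all Borel sets.
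\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Universal Measure}\label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to Theorem~\ref{T1.4}, so $d\geq2$. The mechanism is the Cayley--Bacharach phenomenon. Heavy point masses force the system to nearly vanish at $N-d$ points, and these points then determine all $n^d$ zeros.

Fix a metric for weak convergence on pairs of measures of mass at most $1$, chosen to be dominated by the norm distance. Call a set $T$ of $N_n-d$ points in the interior of $I$ \emph{good} if it imposes independent conditions on $\calP_n$, and if the $d$-dimensional space $F_T$ of polynomials in $\calP_n$ vanishing on $T$ has exactly $n^d$ common zeros in $\bbC^d$, all simple. Let $\eta_T$ and $\nu_T$ be the uniform probability measures on $T$ and on these zeros. By the implicit function theorem and B\'ezout's theorem, goodness is an open condition and $(\eta_T,\nu_T)$ is continuous in $T$.

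\begin{lemma}\label{L5.1}
Fix $n$, a good set $T$, and a measure $\mu_0$ with support $T$. Let $\mu=\mu_0+\tau$, where $\tau$ is any nontrivial measure on $I$. As $\tau(I)\to0$,
\[
\limsup\|\eta_n-\eta_T\|\leq\frac{2d}{N}\qquad\qquad\nu_n\overset{w}{\longrightarrow}\nu_T
\]
\end{lemma}

\begin{proof}
For $x\in T$, fix $\ell_x\in\calP_n$ equal to $1$ at $x$ and to $0$ on the rest of $T$. Then $K_n(x)\geq\|\ell_x\|^{-2}\to\mu_0(\{x\})^{-1}$. So $\liminf\eta_n(\{x\})\geq1/N$, which gives the first claim.

Let $f$ be a fixed basis of $F_T$ and $e$ a $\mu$-orthonormal basis, both written as columns. Then $f=Be$, and the matrix $B$ tends to $0$ because $f$ vanishes on $T$. A full system can be written $g=\Xi e+b$, where $\Xi$ is a standard Gaussian $d\times d$ matrix and the $b_i$ are Gaussian elements of $\calP_n\ominus F_T$.

Put $r_i=\sum_{x\in T}b_i(x)\ell_x$. Since $\abs{b_i(x)}^2\mu_0(\{x\})\leq\|b_i\|^2$, the coefficients of $r_i$ are bounded in probability. Also $r_i-b_i\in F_T$, and its coordinates in the basis $e$ are $\jap{e_k,r_i}=\int\bar e_kr_i\,d\tau$. These are at most $\|r_i\|_{L^2(d\tau)}$ in modulus, so they tend to $0$ in probability. Thus $g=\Xi'e+r$ with $\Xi'-\Xi\to0$ in probability, and
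\[
B(\Xi')^{-1}g=f+B(\Xi')^{-1}r\longrightarrow f
\]
coefficientwise, in probability. The left side has the same zeros as $g$, and $f$ has $n^d$ simple zeros. Hence $\zeta_n\to\nu_T$ in probability, and so $\nu_n\to\nu_T$.
\end{proof}

\begin{lemma}\label{L5.2}
Let $(\eta,\nu)\in\calA$, let $y_1,\dots,y_k\in I$, and let $\veps>0$. For arbitrarily large $n$ there is a good set $T$, containing a point within $\veps$ of each $y_j$, with $(\eta_T,\nu_T)$ within $\veps$ of $(\eta,\nu)$.
\end{lemma}

\begin{proof}
Write $\nu=\eta/d!+\tau$. Placing any missing mass at a distant real point, we may suppose $\tau$ has mass $1-1/d!>0$. By a further approximation, preserving symmetry under conjugation, we may suppose the following. The set $S=\supp\nu$ is finite, and each coordinate is injective on it. The atoms of $\eta$ are interior to $I$ and include a point within $\veps/2$ of each $y_j$. Finally, $\tau$ charges each atom of $\eta$, so that
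\begin{equation}\label{5.1}
\nu(\{x\})>\eta(\{x\})/d!\qquad(x\in\supp\eta)
\end{equation}

We first build a real system whose zeros are distributed like $\nu$. Let $D=\#S$. By interpolation and the symmetry of $S$, there are real polynomials $r_2,\dots,r_d$ of degree exactly $D$ with $z_i=r_i(z_{i-1})$ on $S$. The curve
\[
\gamma(t)=\bigl(t,\,r_2(t),\,r_3(r_2(t)),\dots\bigr)
\]
passes through $S$, and its $i$th coordinate has degree $D^{i-1}$.

Let $n$ be a large multiple of $D$, and put $M=(n-dD)D^{d-1}$. Each integer in $[0,M]$ can be written $\sum\alpha_iD^{i-1}$ with $0\leq\alpha_i<D$ for $i<d$ and $0\leq\alpha_d\leq n-dD$. It is thus the degree of $z^\alpha\circ\gamma$ for some $\abs\alpha\leq n$. Hence every real polynomial $q(t)$ of degree $M$ equals $f_1\circ\gamma$ for a real $f_1\in\calP_n$. Choose $q$ with simple roots so that, for each $z\in S$, $\nu(\{z\})M+O(1)$ of them lie within $1/n$ of $z_1$, and these are real if $z$ is real. For $i\geq2$ and small $\delta>0$, put
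\[
f_i(z)=\prod_{l=1}^{n/D}\bigl(z_i-r_i(z_{i-1})-l\delta\bigr)
\]
These polynomials cut out, transversally, $(n/D)^{d-1}$ disjoint curves. Each has a real polynomial parametrization by $z_1$ which tends to $\gamma$ as $\delta\to0$. So for small $\delta$, the system $f$ has $\nu(\{z\})n^d+O(n^{d-1})$ simple zeros within $O(1/n)$ of each $z\in S$, and they are real if $z$ is real. This persists under small real perturbations of $f$.

Next we perturb. The general position theorem \cite[Ch.~III, \S1]{ACGH} says that if an irreducible curve spans $\bbP^s$, $s\geq2$, then any $s$ points of a general hyperplane section are linearly independent. The degree $n$ Veronese image of $\bbP^d$ spans $\bbP^{N-1}$. Its section by $d-1$ general hyperplanes is an irreducible curve spanning $\bbP^{N-d}$ \cite[Prop.~18.10]{Har}. So there is a nonempty Zariski open subset of $(\calP_n)^d$ whose members have $n^d$ simple zeros in $\bbC^d$, any $N-d$ of which impose independent conditions on $\calP_n$. This set contains real systems arbitrarily close to $f$. Replace $f$ by one of them.

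By \eqref{5.1} and \eqref{1.1}, we can select $N-d$ real zeros, of which $\eta(\{x\})N+O(1)$ are within $O(1/n)$ of each $x\in\supp\eta$. They form a good set $T$, and $(\eta_T,\nu_T)\to(\eta,\nu)$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
For a measure on $I$ the $p_j$ may be chosen real, so $\nu_n$ is invariant under conjugation. With Theorem~\ref{T1.3}, this proves the first assertion.

Let $\pi_1,\pi_2,\ldots\in\calA$ be a sequence having every element of $\calA$ as a limit point. Consider the Baire space of sequences $(x_k)$ in the interior of $I$, with the product topology. Given $j$ and $l$, take those sequences for which, for some $n\geq l$, the set $T=\{x_1,\dots,x_{N_n-d}\}$ is good and $(\eta_T,\nu_T)$ is at distance less than $1/j$ from $\pi_j$. They form an open set, which is dense by Lemma~\ref{L5.2}. A sequence lying in all these sets gives degrees $n_1<n_2<\cdots$ and good sets $T_1\subset T_2\subset\cdots$, with $(\eta_{T_j},\nu_{T_j})$ within $1/j$ of $\pi_j$. Since the $\eta_{T_j}$ approximate every probability measure on $I$, the union of the $T_j$ is dense in $I$. Let
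\[
\mu=\sum_{j=1}^\infty\veps_j\sum_{x\in T_j}\delta_x
\]
Choose the $\veps_j>0$ inductively, decreasing so fast that Lemma~\ref{L5.1} applies for each $j$, with $\mu_0$ the sum of the first $j$ terms, to put $(\eta_{n_j},\nu_{n_j})$ within $1/j+2d/N_{n_j}$ of $(\eta_{T_j},\nu_{T_j})$. Then every element of $\calA$ is a limit pair of $\mu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weak Convergence for $L^p$ Weights}\label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{T1.5}, starting from an inequality valid for all $\mu$. Let $\calL^+$ be the set of $v\in\calL$ with $v-\phi$ bounded. For such $v$, $\MA(v)$ is a probability measure on $\bbC^d$, and the Monge--Amp\`ere energy is
\[
\calE(v)=\frac{1}{d+1}\sum_{j=0}^d\int(v-\phi)\,(dd^cv)^j\wedge(dd^c\phi)^{d-j}
\]
We use the following known facts.

\smallskip
\noindent(a) (See \cite{BB,GZ}.) For $u,v\in\calL^+$,
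\begin{equation}\label{6.1}
\calE(u)\leq\calE(v)+\int(u-v)\MA(v)
\end{equation}
If $v_t-\phi$ is smooth on $\bbR\times\bbP^d$ and $v_{\Real t}(z)$ is psh in $(t,z)$, then $\calE(v_t)$ is convex in $t$, with derivative $\int\dot v_t\MA(v_t)$.

\smallskip
\noindent(b) For $\psi\in\calL^+$,
\begin{equation}\label{6.2}
D_n\bigl(e^{-n\psi}\MA(\phi)\bigr)\to\calE(\psi)
\end{equation}
After subtracting a constant so that $\psi\leq\phi$, this is \cite[Thm.~1.2(ii)]{DLR} with $p=1$, $v_0=0$, $v_1=\psi-\phi$. An earlier version is due to Berman--Freixas i Montplet \cite{BF}.

\smallskip
\noindent(c) (Quasicontinuity \cite{BT} and the Alexander--Taylor inequality \cite{AT}; see \cite[Ch.~9]{GZ}.) Given $v\in\calL^+$ and $T>0$, there are an open set $G$ and an $h\in\calL$ such that the restriction of $v$ to $\bbC^d\setminus G$ is continuous, $\sup(h-\phi)=0$, and $h\leq\phi-T$ on $G$.

\smallskip
\noindent(d) (Chern--Levine--Nirenberg; see \cite{GZ}.) Given $v\in\calL^+$, the integrals $\int(\phi-h)\MA(v)$ are bounded over all $h\in\calL$ with $\sup(h-\phi)=0$.

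\smallskip
\noindent(e) (See \cite{BT,Kli}.) A family in $\calL$ which is bounded above at each point of a nonpluripolar set is bounded by $\phi+C$. The $\limsup$ of a sequence from such a family equals its upper semicontinuous regularization off a pluripolar set.

\smallskip
\noindent(f) Lebesgue measure on $\bbR^d$ or $\bbC^d$ does not charge pluripolar sets. For any $\mu$ with this property, $V_\mu\in\calL^+$ and $V_\mu\leq0$ $\mu$-a.e.\ (\cite[Prop.~2.10]{GLZ}; see also \cite[Sect.~3]{Fin1}).

\smallskip
The next lemma is a case of an inequality of Donaldson \cite{Don}.

\begin{lemma}\label{L6.1}
For every $m$ as in Section~\ref{s3}, $D_n(m)\leq\calE(\frac1n\log K^m)$.
\end{lemma}

\begin{proof}
The $\sqrt N s_j$ are orthonormal for $e^{-n\phi}\MA(\phi)$. A unitary change of basis preserves this fact, the sum $\sum\abs{s_j}^2$, and \eqref{3.1}. So we may assume the $s_j$ are also $m$-orthogonal, with squared norms $e^{-\lambda_j}$. Let $v_t=\frac1n\log\sum e^{t\lambda_j}\abs{s_j}^2$, so $v_0=\phi$ and $v_1=\frac1n\log K^m$. By (a), $\calE(v_t)$ is convex. It vanishes at $t=0$, where its derivative is $\frac{1}{nN}\sum\lambda_j=D_n(m)$.
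\end{proof}

For $v\in\calL^+$ and $u_n$ as in \eqref{2.1}, define
\[
\Delta_n(v)=\calE(v)+\int(u_n-v)\MA(v)-D_n(\mu)
\]
By Lemma~\ref{L6.1} and \eqref{6.1},
\begin{equation}\label{6.3}
0\leq\Delta_n(u_n)\leq\Delta_n(v)
\end{equation}

\begin{theorem}\label{T6.2}
Let $\chi\in C_c^\infty(\bbC^d)$ be real. There is a $C$, depending only on $\chi$ and $d$, so that for all $\mu$, $n$, and $v\in\calL^+$,
\begin{equation}\label{6.4}
\biggl|\int\chi\,d\eta_n-\int\chi\MA(v)\biggr|^2\leq C\Bigl(\Delta_n(v)+\frac{\log n}{n}\Bigr)
\end{equation}
In particular, if $\Delta_n(v)\to0$, then $\eta_n$ and $\nu_n$ both converge to $\MA(v)$.
\end{theorem}

\begin{remark}
Recovering $\eta_n$ by varying the weight in a determinant is the method of \cite{BBW}. Here the measure \eqref{3.4} takes the place of the Bernstein--Markov property.
\end{remark}

\begin{proof}
Define $m$ by \eqref{3.4} with $\sigma=\MA(v)$, and let $u^t=\frac1n\log K^{m_t}$. Then
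\[
\int e^{n(u^t-u_n-t\chi)}\,d\sigma\leq\int K^{m_t}\,dm_t=N
\]
By Jensen's inequality, $\int(u^t-u_n)\,d\sigma\leq t\int\chi\,d\sigma+\frac1n\log N$. So Lemma~\ref{L6.1} and \eqref{6.1} give
\[
D_n(m_t)\leq\calE(u^t)\leq D_n(\mu)+\Delta_n(v)+t\int\chi\,d\sigma+\frac{\log N}{n}
\]
Comparing with Proposition~\ref{P3.2}, we find for all real $t$,
\[
t\int\chi\,d(\eta_n-\sigma)\leq\Delta_n(v)+C\,\frac{\log n}{n}+Ct^2
\]
Optimizing in $t$ proves \eqref{6.4}. For the last assertion, apply \eqref{6.4} to both $v$ and $u_n$, and use \eqref{6.3} and \eqref{2.1}.
\end{proof}

For the rest of this section, $\mu$ is as in Theorem~\ref{T1.5} and $V=V_\mu$.

\begin{proposition}\label{P6.3}
$\liminf D_n(\mu)\geq\calE(V)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T1.5} given Proposition~\ref{P6.3}]
Since $\int K_n\,d\mu=N_n$, the series $\sum K_n/(n^2N_n)$ converges $\mu$-a.e. Hence $\limsup u_n\leq0$ $\mu$-a.e. By (e) and (f), $u_n\leq\phi+C$, and the regularization of $\limsup u_n$ competes in \eqref{1.6}. Thus $\limsup u_n\leq V$ everywhere. By Fatou's lemma, $\limsup\int(u_n-V)\MA(V)\leq0$. With Proposition~\ref{P6.3}, this gives $\Delta_n(V)\to0$, and Theorem~\ref{T6.2} applies.
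\end{proof}

The hypothesis $p>1$ enters only through the next lemma. Write $\psi_r(z)=\sup_{\abs{z'-z}\leq r}\psi(z')$ and $\alpha=\frac14(1-\frac1p)$.

\begin{lemma}\label{L6.4}
For $\psi\in\calL^+$ and $0<r\leq1$, $\mu(\{\psi_r>\psi+1\})\leq C_\psi r^\alpha$.
\end{lemma}

\begin{proof}
Let $\theta\geq0$ be smooth, compactly supported, and equal to $1$ on $\supp\mu$. By the H\"older and Chebyshev inequalities, it suffices to show that
\begin{equation}\label{6.5}
\int\theta\,(\psi_r-\psi)\,d\lambda\leq Cr^{1/4}
\end{equation}
The function $\Psi(a)=\int\theta(x)\psi(x+a)\,d\lambda(x)$ is psh on $\bbC^d$, with logarithmic growth. For $a$ in the space carrying $\lambda$, the translation can be moved onto $\theta$. So $\Psi$ is smooth on that space, and there
\begin{equation}\label{6.6}
\Psi(a)-\Psi(0)\leq C\abs a^{1/2}
\end{equation}
If that space is $\bbR^d$, the Poisson inequality for half-planes, applied in each variable, gives
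\[
\Psi(x+iy)\leq\int_{\bbR^d}\Psi(x_1+y_1t_1,\dots,x_d+y_dt_d)\prod_j\frac{dt_j}{\pi(1+t_j^2)}
\]
Hence \eqref{6.6} holds on all of $\bbC^d$ in both cases.

Since $\psi$ is locally bounded, moving the center of a ball of radius $\sqrt r$ by at most $r$ changes the mean of $\psi$ over it by $O(\sqrt r)$. By the sub-mean inequality, $\psi_r(x)$ is thus at most $C\sqrt r$ plus the mean of $\psi(x+a)$ over $\abs a\leq\sqrt r$. Now \eqref{6.6} gives \eqref{6.5}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P6.3}]
Fix $c\geq1$ with $\abs{V-\phi}\leq c$ on $\bbC^d$ and $V_1\leq c$ on $\supp\mu$. Put $R=c/\alpha$ and $B=2dR+1$. Given $\delta\in(0,1)$, apply (c) to $V$ with $T=B/\delta$, and replace $h$ by $\max(h,\phi-T)$. Let
\[
\psi=(1-\delta)V+\delta(h-c)\in\calL^+
\]
Then $\psi\leq V$ everywhere, and $\psi\leq V-B$ on $G$. In particular, $\psi\leq-B$ $\mu$-a.e.\ on $G$.

We have $V-\psi\leq\delta(2c+\phi-h)\leq2c+B$. Also, $\MA(\psi)$ is $(1-\delta)^d\MA(V)$ plus a positive measure of mass at most $d\delta$. By \eqref{6.1} and (d),
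\begin{equation}\label{6.7}
\calE(V)-\calE(\psi)\leq\int(V-\psi)\MA(\psi)\leq C_0\delta
\end{equation}
with $C_0$ independent of $\delta$.

Below, $C$ may depend on $\delta$ but not on $n$. Let $g\in\calP_n$ with $\int\abs g^2e^{-n\psi}\MA(\phi)=1$. The sub-mean inequality gives
\begin{equation}\label{6.8}
\abs{g(z)}^2\leq Cs^{-2d}e^{n\psi_s(z)}\qquad(z\in\supp\mu,\ 0<s\leq1)
\end{equation}
Put $r=e^{-Rn}$. Up to a $\mu$-null set, $\supp\mu$ splits into three parts.

The first is $F=\{z\in\supp\mu\setminus G\mid V(z)\leq0\}$. It is compact and lies in the open set $\{V<\delta\}$. So $\psi_s\leq\delta$ on $F$ for some $s$ independent of $n$, and $\abs g^2\leq Ce^{\delta n}$ there.

The second is the part of $G$ where $\psi_r\leq\psi+1$. On it, \eqref{6.8} with $s=r$ gives $\abs g^2\leq Ce^{(2dR+1-B)n}=C$ $\mu$-a.e.

The third is the rest of $G$. By Lemma~\ref{L6.4}, it has measure at most $Ce^{-cn}$. On it, \eqref{6.8} with $s=1$ gives $\abs g^2\leq Ce^{cn}$.

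Altogether, $\int\abs g^2\,d\mu\leq Ce^{\delta n}$. Taking determinants,
\[
D_n(\mu)\geq D_n\bigl(e^{-n\psi}\MA(\phi)\bigr)-\delta-O(1/n)
\]
By \eqref{6.2} and \eqref{6.7}, $\liminf D_n(\mu)\geq\calE(V)-(C_0+1)\delta$. Let $\delta\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An $L^1$ Weight}\label{s7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Finally, we prove Theorem~\ref{T1.6}. The idea is that a heavy grid of $a^d$ points takes CD mass $a^d/N\sim d!\,(a/n)^d$. But it is cut out by $d$ polynomials of degree $a$, so it attracts only about $a^d$ zeros.

Let $U_s=\{z\mid\max\abs{z_i}<s\}$. We need two standard capacity bounds. First, if $u$ is psh on $U_1$ with $0\leq u\leq M$, then the value of the relative capacity of a polydisc (see \cite{BT,Kli}) gives
\begin{equation}\label{7.1}
\MA(u)(U_s)\leq\bigl(M/\log s^{-2}\bigr)^d\qquad(0<s<1)
\end{equation}
Second, if $h$ is a monic polynomial of degree $b$ in one variable, then $\{t\in\bbR\mid\abs{h(t)}\leq s^b\}$ has length at most $4s$ (P\'olya; see \cite[Ch.~5]{Ran}).

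\begin{proof}[Proof of Theorem~\ref{T1.6}]
Put $c=1/(2d)$. We will choose $\delta,r\in(0,\frac14)$ and then $A\geq1$. Let $\kappa=e^{-A/(2\delta)}$, $J=[-r,r]$, and $J'=[2,3]$. In this proof, $C$ depends only on $d$.

\smallskip
\emph{Step 1: The measure.} We construct degrees $n_j$, absolutely continuous measures $\mu_j$ on $J^d\cup(J')^d$, compact sets $F_j\subset J\cup J'$, and monic polynomials $h_j$ with zeros in $J\cup J'$, such that
\begin{equation}\label{7.2}
\supp(\mu_1+\dots+\mu_j)\subset F_j^d\qquad\qquad\abs{h_j}<\kappa^{\deg h_j}\ \text{ on }F_j
\end{equation}
Start with $n_0=0$, $F_0=\emptyset$, and $h_0(t)=t$. At stage $j$, take $n=n_j$ large. Let $h$ be a power of $h_{j-1}$ of degree $b\in[\delta n,2\delta n]$, so $\abs h^2\leq e^{-An}$ on $F_{j-1}$. Let $a=\lfloor cn\rfloor$, and note that $da+b\leq n$.

By P\'olya's bound, $\{t\in J\mid\abs{h(t)}\geq(r/4)^b\}$ has length at least $r$. So it contains points $t_1<\dots<t_a$ with gaps at least $r/a$. Let
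\[
X=\{t_1,\dots,t_a\}^d\qquad\qquad X'=\{2+l/n\mid0\leq l\leq n\}^d
\]
Put mass $e^{-n}$ at each point of $X$ and mass $e^{-An}$ at each point of $X'$. The resulting $L^2$ form is positive definite on $\calP_n$. To get $\mu_j$, spread each of these masses uniformly over a cube in $J^d$ or $(J')^d$ containing the point. Take the cubes so small that the form changes by at most a factor $2$.

Let $Y$ be the set of coordinates of points of $X\cup X'$. For large $l$, the polynomial $h_j=h_{j-1}^l\prod_{y\in Y}(t-y)$ obeys the inequality in \eqref{7.2} on $F_{j-1}\cup Y$, and so on a neighborhood of this set. Shrinking the cubes, we get \eqref{7.2}.

The mass of $\mu_j$ is at most $2(n+1)^de^{-n}$, which we can make less than $2^{-j}e^{-An_{j-1}}$. Then $\mu=\sum\mu_j$ has an $L^1$ density and mass at most $1$, and $\sum_{i>j}\mu_i$ has mass at most $e^{-An_j}$. From now on, $n=n_j$.

\smallskip
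\emph{Step 2: Few zeros near $J^d$.} Lagrange interpolation on $X'$ gives $\abs g\leq C^n\max_{X'}\abs g$ on $U_1$ for $g\in\calP_n$. Hence
\begin{equation}\label{7.3}
K_n\leq C^ne^{An}\qquad\text{on }U_1
\end{equation}
Let $q(t)=h(t)\prod_l(t-t_l)$. For each $i$, the polynomial $q(z_i)\in\calP_n$ vanishes on $X$. Moreover, $\abs q\leq4^n$ on $J\cup J'$, and $\abs q^2\leq16^ne^{-An}$ on $F_{j-1}$. Adding the contributions of the earlier stages, of $\mu_j$, and of the later stages, we get $\int\abs{q(z_i)}^2\,d\mu\leq C^ne^{-An}$. If $\abs{z_i}=2r$, then $\abs{q(z_i)}\geq r^{a+b}$. Hence
\begin{equation}\label{7.4}
K_n\geq C^{-n}e^{An}r^{2(a+b)}\qquad\text{on }\partial U_{2r}
\end{equation}

Let $\beta=\min_{\partial U_{2r}}u_n-1$. The function $\max(u_n,\beta)$ equals $u_n$ near $\partial U_{2r}$, so it has the same Monge--Amp\`ere mass in $U_{2r}$. By \eqref{2.1}, \eqref{7.1}, \eqref{7.3}, and \eqref{7.4},
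\begin{equation}\label{7.5}
\nu_n(U_{2r})\leq\biggl(\frac{C+(c+2\delta)\log r^{-2}}{\log(2r)^{-2}}\biggr)^d
\end{equation}
The right side does not involve $A$. Fix $\delta$ and $r$ so that it is at most $(1+\veps)c^d$.

\smallskip
\emph{Step 3: Much CD mass on $J^d$.} Let $W\subset\calP_n$ consist of the polynomials $g=h(z_1)\ell(z)$, with $\ell$ of degree less than $a$ in each variable. Then $\dim W=a^d$. On $X$ we have $\abs\ell\leq(4/r)^b\abs g$. Lagrange interpolation on $X$, whose gaps are at least $r/a$, therefore gives
\[
\abs\ell\leq(C/r)^n\max_X\abs g\qquad\text{on }(J')^d
\]
As in Step~2, $\int_{(J')^d}\abs{h(z_1)}^2\,d\mu\leq C^ne^{-An}$. On the other hand, $\int\abs g^2\,d\mu\geq\frac12e^{-n}\max_X\abs g^2$. So if $A$ is fixed large enough in terms of $r$ and $d$,
\[
\int_{(J')^d}\abs g^2\,d\mu\leq e^{-n}\int\abs g^2\,d\mu\qquad(g\in W)
\]
Summing over an orthonormal basis of $W$, we get
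\begin{equation}\label{7.6}
\int_{J^d}K_n\,d\mu\geq(1-e^{-n})\,a^d
\end{equation}

Let $(\eta,\nu)$ be a limit pair along a subsequence of $(n_j)$, and let $U=U_{2r}$. Since $J^d$ is a compact subset of $U$, \eqref{7.6} gives $\eta(U)\geq d!\,c^d$. Since $U$ is open, \eqref{7.5} gives $\nu(U)\leq(1+\veps)c^d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} H.~Alexander and B.~A.~Taylor, \emph{Comparison of two capacities in $\bbC^n$}, Math. Z. \textbf{186} (1984), 407--417.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris, \emph{Geometry of Algebraic Curves, I}, Springer, 1985.

\bibitem{BT} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010), 337--394.

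\bibitem{BBW} R.~Berman, S.~Boucksom, and D.~Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. \textbf{207} (2011), 1--27.

\bibitem{BF} R.~Berman and G.~Freixas i Montplet, \emph{An arithmetic Hilbert--Samuel theorem for singular hermitian line bundles and cusp forms}, Compos. Math. \textbf{150} (2014), 1703--1728.

\bibitem{BO} R.~Berman and J.~Ortega-Cerd\`a, \emph{Sampling of real multivariate polynomials and pluripotential theory}, Amer. J. Math. \textbf{140} (2018), 789--820.

\bibitem{BDL} T.~Bloom, D.~Dauvergne, and N.~Levenberg, \emph{Random sums of weighted orthogonal polynomials in $\bbC^d$}, arXiv:2412.11969.

\bibitem{BS} T.~Bloom and B.~Shiffman, \emph{Zeros of random polynomials on $\bbC^m$}, Math. Res. Lett. \textbf{14} (2007), 469--479.

\bibitem{BD} J.~Breuer and M.~Duits, \emph{The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles}, Adv. Math. \textbf{265} (2014), 441--484.

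\bibitem{DLR} T.~Darvas, C.~H.~Lu, and Y.~A.~Rubinstein, \emph{Quantization in geometric pluripotential theory}, Comm. Pure Appl. Math. \textbf{73} (2020), 1100--1138.

\bibitem{Don} S.~K.~Donaldson, \emph{Scalar curvature and projective embeddings, II}, Q. J. Math. \textbf{56} (2005), 345--356.

\bibitem{DX} C.~F.~Dunkl and Y.~Xu, \emph{Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{Fin1} S.~Finski, \emph{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, arXiv:2502.01554.

\bibitem{Fin2} S.~Finski, \emph{On the localization of the Bergman kernel and applications to Toeplitz theory}, arXiv:2508.03416.

\bibitem{GLZ} V.~Guedj, C.~H.~Lu, and A.~Zeriahi, \emph{Plurisubharmonic envelopes and supersolutions}, J. Differential Geom. \textbf{113} (2019), 273--313.

\bibitem{GZ} V.~Guedj and A.~Zeriahi, \emph{Degenerate Complex Monge--Amp\`ere Equations}, European Math. Soc., 2017.

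\bibitem{Har} J.~Harris, \emph{Algebraic Geometry: A First Course}, Springer, 1992.

\bibitem{Kli} M.~Klimek, \emph{Pluripotential Theory}, Oxford Univ. Press, 1991.

\bibitem{PR} R.~Pollack and M.-F.~Roy, \emph{On the number of cells defined by a set of polynomials}, C. R. Acad. Sci. Paris S\'er. I \textbf{316} (1993), 573--577.

\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\bibitem{Shi} B.~Shiffman, \emph{Convergence of random zeros on complex manifolds}, Sci. China Ser. A \textbf{51} (2008), 707--720.

\bibitem{Sim} B.~Simon, \emph{Weak convergence of CD kernels and applications}, Duke Math. J. \textbf{146} (2009), 305--330.

\bibitem{SiT} B.~Simon and V.~Totik, \emph{Limits of zeros of orthogonal polynomials on the circle}, Math. Nachr. \textbf{278} (2005), 1615--1620.

\bibitem{StT} H.~Stahl and V.~Totik, \emph{General Orthogonal Polynomials}, Cambridge Univ. Press, 1992.

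\bibitem{SV} G.~\'Swiderski and W.~Van Assche, \emph{Christoffel functions for multiple orthogonal polynomials}, arXiv:2203.14837.

\bibitem{War} H.~E.~Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

\end{thebibliography}

\end{document}
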